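# Exact amplitudes of the subleading magnetic scaling field for the O(n) loop model in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Salas, and Deng found numerically that the subleading magnetic field gives finite-size corrections $L^{-1/g}$ in the hexagonal-lattice O($n$) loop model, where $g$ is the Coulomb-gas coupling. We calculate the lattice amplitude of this field for all $0<n\le2$ on both critical branches. To do so, we match the local height probabilities of the dilute A models to exact expectation values of perturbed minimal models. For the order parameter on a cylinder, we obtain the $L^{-1/g}$ term explicitly and show that it vanishes only in the critical three-state Potts class. In the critical Ising class, the field is null but not redundant. The cancellation observed on the torus at $n=2$ follows from a selection rule, which fails for the Fortuin–Kasteleyn weights of the four-state Potts model. With no adjustable parameter, the theory reproduces the published correction amplitudes of the second moment at $n=1$ within 2%.

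## I. Introduction

A correction to scaling is specified by an exponent and an amplitude. In two dimensions, conformal field theory usually supplies the exponent. The amplitude depends on the lattice and is normally left to a fit.

Consider the O($n$) loop model on the hexagonal lattice, with weight $n$ per loop and $x$ per occupied edge. Its two solvable branches [1] can be parametrized as

$$n=-2\cos\pi g,\qquad x=\frac1{2\cos\lambda},\qquad \lambda=\frac\pi4(2-g). \tag{1}$$

The dense branch $x_-$ has $1/2<g\le1$, and the dilute branch $x_+$ has $1\le g<3/2$. The loops bound domains on the dual triangular lattice, whose spacing we set to one. These domains scale like the Fortuin–Kasteleyn (FK) clusters of the critical or tricritical Potts model with $Q=n^2$. The first two magnetic exponents satisfy $y_{h1}-y_{h2}=1/g$.

The exponent $1/g$ appears in cluster masses and cluster numbers [2,3]. Xu, Salas, and Deng [4] detected it in finite-size scaling (FSS) for seven values of $g$. For the second moment $S_2$ of the domain sizes on an $L\times L$ torus, they fitted

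$$\widetilde S_2=S_2\,L^{2-2y_{h1}}=a+b_1L^{-1/g}+\cdots . \tag{2}$$

They found $b_1\approx0$ at $n=2$ and attributed this to a compensation between large and small clusters. They left open whether the field is redundant in the Ising model.

The universal correlation functions of loop models are now known in considerable detail [5–7], but those works remove the lattice constants by taking ratios. The closest result we know that retains them is Mitra's expansion for square-lattice bond percolation on a cylinder [8]. It concerns $Q=1$ only, and was identified numerically from a conjectured determinant formula.

Here we determine the lattice constants along both branches. Let $P(L)$ be the probability that a site of an infinite cylinder of circumference $L$ belongs to a wrapping domain. Write $\gamma(y)=\Gamma(y)/\Gamma(1-y)$. We obtain

$$P(L)=A\,L^{y_{h1}-2}\left[1+B\,L^{-1/g}+O(L^{-2})\right], \tag{3}$$

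$$B=-\frac{4g^2\,(2\pi)^{1/g}\,\Lambda}{\gamma\!\left(\frac1{2g}\right)^2\gamma\!\left(\frac12-\frac1{4g}\right)^2\gamma\!\left(\frac32-\frac5{4g}\right)\gamma\!\left(\frac3{4g}-\frac12\right)} . \tag{4}$$

The positive constant $\Lambda$ is given in Eq. (21), and $A$ in Eq. (24). Error terms are understood up to logarithms. The same calculation gives the amplitude of the subleading field in other correlation functions, and we apply it to Eq. (2).

The idea of fixing lattice normalizations from off-critical expectation values is due to Lukyanov and Zamolodchikov, and was developed for the XXZ chain [9]. Our results are exact in the sense customary for such calculations, and are not mathematical theorems. They rest on the published formulas of Sec. II, one of which is a well-tested conjecture, and on the scaling assumptions of Sec. III. No simulation was performed for this work.

Section II collects the required formulas, and Sec. III sets up the FSS expansion. The amplitudes are derived in Sec. IV. Section V contains the results for the cylinder and the torus, and Sec. VI our conclusions.

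## II. The loop model and its height representation

Let $\mathcal O_e(i)$ be the operator that changes the weight of the loops surrounding site $i$ to $2\cos\pi e$. We define

$$e_0=1-g,\qquad X(e)=\frac{e^2-e_0^2}{2g},\qquad k_e=\cosh 2et, \tag{5}$$

where $t$ will be an integration variable. Let $V_e$ be the scaling field of dimension $X(e)$, normalized so that $\langle V_eV_e\rangle=r^{-2X(e)}$.

The operator $\mathcal O_{1/2}$ forbids surrounding loops, so it is the magnetic operator. The two magnetic dimensions are

$$X_1=X(\tfrac12)=2-y_{h1},\qquad X_2=X(\tfrac32)=2-y_{h2}=X_1+1/g.$$

Take $g=1\pm1/H$ with $H\ge4$ even, and put $H'=gH$. The loop model is then the critical dilute $\mathrm A_{H-1}$ model [10], with heights $h=1,\dots,H-1$, at spectral parameter $u=\lambda$. Indeed, the weights (2.4) of Ref. [10] become

$$\rho_2=\rho_3=x\rho_1,\qquad \rho_4=\dots=\rho_8=x^2\rho_1,\qquad \rho_9=0.$$

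Each face is thus a rhombus made of two equilateral triangles.

The vector $\sin\pi eh$, with $e\in\mathbb Z/H$, is an eigenvector of the adjacency matrix with eigenvalue $2\cos\pi e$. The usual summation over heights, one loop at a time [11], therefore represents $\mathcal O_e$ by $\sin(\pi eh)/\sin(\pi h/H)$.

The height model remains solvable off criticality, with elliptic nome $p=e^{-\epsilon}$. We need four known results.

**(i) Local height probabilities** [10, Sec. 5]. The ground states carry an odd label $s$. Up to factors independent of $h$,

$$\mathrm{Prob}_s(h)\propto(-1)^h\,\frac{\vartheta_1(4\lambda h,p)}{\vartheta_4(2\lambda h,p)}\sum_{j\in\mathbb Z}\left[q^{\frac{(2HH'j+H'h-Hs)^2}{4HH'}}-(s\to-s)\right], \tag{6}$$

where $q=e^{-12\pi\lambda/\epsilon}$.

**(ii) Partition function per face** [10, Eq. (4.3)]. With $y=\pi k/\epsilon$,

$$\ln\kappa=2\sum_{k\in\mathbb Z}\frac{\cosh[(5\lambda-\pi)y]\,\cosh\lambda y\,\sinh uy\,\sinh[(3\lambda-u)y]}{k\,\sinh\pi y\,\cosh3\lambda y}. \tag{7}$$

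**(iii) Expectation values in the scaling limit.** The limit $p\to0$ is a minimal model perturbed by $\Phi_{1,2}$ for $g<1$, and by $\Phi_{2,1}$ for $g>1$. In terms of the kink mass $M$, its free-energy density is [12,13]

$$f=-\frac{M^2}{4\sqrt3}\,\frac{\sin[\pi g/(6-3g)]}{\sin[2\pi/(6-3g)]}. \tag{8}$$

Fateev, Lukyanov, Zamolodchikov, and Zamolodchikov [13] obtained, from reflection relations and an analyticity assumption,

$$\langle V_e\rangle_s=\frac{\sin(\pi es/g)}{\sin(\pi|e_0|s/g)}\;G(e)\,M^{X(e)}, \tag{9}$$

$$\ln G(e)=X(e)\ln\frac{\mu}{4\sqrt3}+\int_0^\infty\frac{dt}t\left[\frac{(k_e-k_{e_0})\,\psi(t)}{2\sinh2t\,\sinh gt}-X(e)\,e^{-4t}\right]. \tag{10}$$

Here

$$\mu=\frac{2^{4/3}\pi\,\Gamma\!\left(\frac2{6-3g}\right)}{\Gamma\!\left(\frac13\right)\Gamma\!\left(\frac g{6-3g}\right)},$$

$$\psi=\frac{\cosh(6-3g)t+\cosh(4-3g)t-\cosh(4-g)t+\cosh gt+1}{2\cosh(4-2g)t+1}.$$

Equation (10) contains their functions $\mathcal Q_{1,2}$ and $\mathcal Q_{2,1}$, after the rescaling $t\to t/H$. The integral converges for $|e|<\min(1,g)$ and is continued analytically elsewhere.

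**(iv) Three-point constant.** For three loop-weight fields, this is the imaginary DOZZ constant [5]. Its counterpart for conformal loop ensembles has been proved [6]. Inserting the integral representation of the $\Upsilon$ function in Eq. (3) of Ikhlef *et al.* [5] gives

$$\ln C(e_1,e_2,e_3)=\int_0^\infty\frac{dt}t\;\frac{k_{e_0}\left(k_{e_1}^2+k_{e_2}^2+k_{e_3}^2-k_{e_0}^2\right)-2k_{e_1}k_{e_2}k_{e_3}}{\sinh2t\,\sinh2gt}. \tag{11}$$

## III. Finite-size scaling

We make two standard assumptions.

**(A1)** The lattice operator has the expansion

$$\mathcal O_e=\sum_{j\in\mathbb Z}c(e+2j)\,V_{e+2j}+\text{descendants}. \tag{12}$$

Its coefficients change only by $O(p)$ off criticality. Lattice amplitudes depend analytically on $e$ and $g$, apart from isolated singularities.

**(A2)** On the curves (1), the coupling of the field with exponent $y_{t2}=4-4/g$ vanishes. This is the property on which Ref. [4] also relies.

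A single even function $c$ appears in Eq. (12) because a lattice correlator depends on $e$ only through $\cos\pi e$. The term that leads for $e<1$ continues to the term that is subleading for $e>1$. Mitra [8] used the same principle. Section IV B shows this structure explicitly.

At $e=1/2$,

$$\mathcal O_{1/2}=c(\tfrac12)\,V_{1/2}+c(\tfrac32)\,V_{3/2}+\cdots . \tag{13}$$

The omitted terms give relative corrections $O(L^{-2})$. The next primary field gives $L^{-3/g}$ with $3/g>2$. Hexagonal symmetry excludes operators of spin 1 through 5, and scalar descendants begin at level two.

The probability that two sites belong to the same domain is $P_2=\langle\mathcal O_{1/2}\mathcal O_{1/2}\rangle$. In the plane, fields of different dimensions are orthogonal, so

$$P_2(r)=N\,r^{-2X_1}\left[1+\rho^2r^{-2/g}+O(r^{-2})\right], \tag{14}$$

where $N=c(\frac12)^2$ and $\rho=c(\frac32)/c(\frac12)$.

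On the torus, $S_2$ is the sum of $P_2$ over one site. The amplitude $b_1$ is then the torus average of the mixed term $2c(\frac12)c(\frac32)\langle V_{1/2}V_{3/2}\rangle$.

On the cylinder, a domain wraps exactly when no contractible loop surrounds it. Noncontractible loops keep their weight $n$, which corresponds to $V_{e_0}$ at both ends [5]. Hence

$$P(L)=\sum_{e=1/2,\,3/2}c(e)\,C(e_0,e,e_0)\left(\frac{2\pi}L\right)^{X(e)}+O(L^{-X_1-2}). \tag{15}$$

It remains to calculate $c(e)$.

## IV. Exact amplitudes

### A. The mass in lattice units

Apply Poisson summation to Eq. (7). The leading nonanalytic term comes from the poles $y=\pm i\pi/6\lambda$, whose residues give

$$\ln\kappa_{\rm sing}=4\sqrt3\;\tilde q\,\sin\frac{\pi u}{3\lambda}\;\frac{\sin[\pi g/(6-3g)]}{\sin[2\pi/(6-3g)]},\qquad \tilde q=p^{\pi/3\lambda}.$$

At $u=\lambda$, the factor $\sin(\pi u/3\lambda)=\sqrt3/2$ is the area of a face. Comparison with Eq. (8) yields

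$$M=4\sqrt3\;\tilde q^{1/2}. \tag{16}$$

### B. The lattice order parameter

The prefactor in Eq. (6) is proportional to $\sin(\pi h/H)\,[1+O(p)]$. By Poisson summation, the sum over $j$ is proportional to

$$\sum_{k\in\mathbb Z}\sin\frac{\pi kh}H\,\sin\frac{\pi ks}{H'}\;\tilde q^{\,k^2/4HH'}.$$

Multiply by $\mathcal O_e(h)$ and sum over $h$. Orthogonality of the sines selects $k/H\in\pm e+2\mathbb Z$, and both signs contribute equally. Thus

$$\langle\mathcal O_e\rangle_s=\frac{\Theta_e}{\Theta_{|e_0|}}+O(p),\qquad \Theta_e=\sum_{j\in\mathbb Z}\sin\frac{\pi(e+2j)s}g\;\tilde q^{\,X(e+2j)/2}. \tag{17}$$

The denominator equals $\sin(\pi|e_0|s/g)\,[1+O(\tilde q)+O(\tilde q^{(2-g)/g})]$.

In terms of $M$, the error terms are $p\sim M^{3(2-g)/2}$ and the relative corrections $M^2$ and $M^{4/g-2}$. For $1/2<g<3/2$,

$$\tfrac32(2-g)-X_2=\frac{3/4-2e_0^2}{2g}>0,\qquad \min\left(2,\frac4g-2\right)>\frac1g .$$

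At $e=1/2$, the terms $j=0$ and $j=-1$ therefore dominate all these errors. They have the powers $M^{X_1}$ and $M^{X_2}$. They also have precisely the dependence on $s$ that Eq. (9) requires of the two magnetic fields.

### C. The coefficients

Insert Eq. (9) into Eq. (12) and compare with Eq. (17). The sine factors cancel, leaving $c(e)\,G(e)\,M^{X(e)}=\tilde q^{X(e)/2}$. With Eq. (16),

$$\ln c(e)=-X(e)\ln\mu-\int_0^\infty\frac{dt}t\left[\frac{(k_e-k_{e_0})\,\psi(t)}{2\sinh2t\,\sinh gt}-X(e)\,e^{-4t}\right]. \tag{18}$$

This derivation applies at the points $(e,g)=(k/H,\,1\pm1/H)$, which include $e=1/2$ for $n=\sqrt2$ and $\sqrt3$ on both branches. These points accumulate on the whole segment $g=1$, $0<e<1$. An analytic function that vanishes at all of them vanishes on the segment. Dividing by $g-1$ and repeating shows that it vanishes identically. By (A1), Eq. (18) thus extends uniquely to other $e$ and $g$.

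There is an exact check outside the family just used. At $g=4/3$ the model is the triangular-lattice Ising model, and $\mathcal O_{2/3}$ is its spin. Equation (18) gives

$$c(\tfrac23)^2=2^{1/3}3^{-1/8}e^{3\zeta'(-1)}=0.668619,$$

which is the known amplitude of the critical spin correlation [14].

### D. The subleading field

We continue Eq. (18) to $e=3/2$ using Malmstén's formula for $\ln\Gamma$, in the form

$$\int_0^\infty\frac{dt}t\left[\frac{\sinh vt}{\sinh wt}-\frac vw\,e^{-2wt}\right]=\ln\gamma\!\left(\frac12-\frac v{2w}\right). \tag{19}$$

The product formulas for hyperbolic functions give

$$\psi=\varphi+2\sinh t\,\sinh e_0t,\qquad \varphi=\frac{2\cosh[(2-g)t]\,(2\cosh2e_0t-1)+1}{2\cosh(4-2g)t+1}. \tag{20}$$

Since $k_{3/2}-k_{1/2}=2\sinh2t\,\sinh t$, the part $\varphi$ and the prefactor in Eq. (18) contribute to $\rho$ the factor

$$\Lambda=\mu^{-1/g}\exp\left\{-\int_0^\infty\frac{dt}t\left[\frac{\varphi(t)\sinh t}{\sinh gt}-\frac{e^{-4t}}g\right]\right\}. \tag{21}$$

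The first term of the integrand decays as $e^{-(2g-1)t}$ for $g\le1$, and as $e^{-(3-2g)t}$ for $g\ge1$. Thus $0<\Lambda<\infty$ throughout $1/2<g<3/2$.

For the rest of $\psi$, use

$$2\sinh^2t\,\sinh e_0t=\tfrac12\sinh(3-g)t-\tfrac12\sinh(1+g)t-\sinh(1-g)t$$

and apply Eq. (19) with $w=g$. The subtraction terms cancel. The identities $\gamma(1-y)=1/\gamma(y)$ and $\gamma(-y)=-1/[y^2\gamma(y)]$ then give

$$\rho^2=-4g^2\,\frac{\gamma\!\left(\frac3{2g}\right)}{\gamma\!\left(\frac1{2g}\right)^3}\;\Lambda^2. \tag{22}$$

The sign of $\rho$ depends on the convention for $V_{3/2}$. Observables involve the product $\mathcal A(e)=c(e)\,C(e_1,e,e_3)$, which we now show to be free of this ambiguity.

In the term $k_{e_0}k_e^2$ of Eq. (11), write $2k_e^2=1+\cosh4et$ and rescale $t\to t/2$. Its $e$-dependent part becomes

$$\frac{k_e\,[\cosh(2-g)t+\cosh gt]}{2\sinh2t\,\sinh gt}.$$

Add Eq. (18) and use $2\sinh t\sinh e_0t=\cosh(2-g)t-\cosh gt$. Apart from subtraction terms, the $e$-dependent integrand of $\ln\mathcal A$ is

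$$k_e\left[\frac{2\cosh gt-\varphi}{2\sinh2t\,\sinh gt}-\frac{2k_{e_1}k_{e_3}}{\sinh2t\,\sinh2gt}\right].$$

At large $t$ this is a series of exponentials with integer coefficients. A term $\nu e^{(2e-b)t}$ contributes a factor $(b-2e)^{-\nu}$ to $\mathcal A$. Hence $\mathcal A$ is meromorphic in $e$, and its continuation can be carried out term by term.

The difference between $e=3/2$ and $e=1/2$ consists of $\ln\Lambda$ and the integral of

$$\frac{\sinh(1+g)t+\sinh(1-g)t}{\sinh gt}-\frac2g e^{-2gt}-\sum_{\pm,\pm}\frac{\sinh[(1\pm2e_1\pm2e_3)t]}{\sinh2gt}+\frac2g e^{-4gt}$$

against $dt/t$. The two exponentials come from adding and subtracting $(2/g)e^{-4gt}$ in Eq. (11) before the rescaling. Equation (19) now gives our central formula,

$$R(e_1,e_3)\equiv\frac{c(\frac32)\,C(e_1,\frac32,e_3)}{c(\frac12)\,C(e_1,\frac12,e_3)}=-\frac{4g^2\Lambda}{\gamma\!\left(\frac1{2g}\right)^2\prod_{\pm,\pm}\gamma\!\left(\frac12-\frac{1\pm2e_1\pm2e_3}{4g}\right)}. \tag{23}$$

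## V. Results

The decimal values below were evaluated by hand from the stated formulas. For the integrals over $t$ in Table I, we used the trapezoidal rule in $\ln t$ with step $\ln2$.

### A. O(n) loop model on the cylinder

Equation (15) has the form (3), with $B=(2\pi)^{1/g}R(e_0,e_0)$. This is Eq. (4). The leading amplitude is

$$A=(2\pi)^{X_1}c(\tfrac12)\exp\int_0^\infty\frac{dt}t\,\frac{k_{e_0}(\cosh t-k_{e_0})^2}{\sinh2t\,\sinh2gt}. \tag{24}$$

Three of the four arguments of $\gamma$ in Eq. (4) lie in $(0,1)$, where $\gamma$ is positive. The fourth, $\frac32-\frac5{4g}$, increases from $-1$ to $\frac23$ and passes through zero at $g=5/6$. Therefore

$$B>0\ \ (g<\tfrac56),\qquad B=0\ \ (g=\tfrac56),\qquad B<0\ \ (g>\tfrac56).$$

The correction is present in every model except that of the critical three-state Potts class.

**Table I.** Amplitudes for the seven models of Ref. [4]. The last three columns give $P(2)$ from one term of Eq. (3), from two terms, and from the exact Eq. (25).

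| $n$ | $g$ | $N$ | $\Lambda$ | $\rho^2$ | $A$ | $B$ | one term | two terms | exact |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 2/3 | 0.5013 | 0.04925 | −0.0323 | 0.9062 | 0.0970 | 0.8430 | 0.8719 | 0.8750 |
| √2 | 3/4 | 0.5254 | 0.06971 | 0 | 0.9599 | 0.0401 | 0.8802 | 0.8942 | 0.8969 |
| √3 | 5/6 | 0.5550 | 0.08576 | 0.0110 | 0.9968 | 0 | 0.9088 | 0.9088 | 0.9110 |
| 2 | 1 | 0.6264 | 0.10294 | 0.0106 | 1.0308 | −0.0338 | 0.9452 | 0.9293 | 0.9309 |
| √3 | 7/6 | 0.7158 | 0.09811 | 0.0045 | 1.0292 | −0.0307 | 0.9634 | 0.9471 | 0.9485 |
| √2 | 5/4 | 0.7700 | 0.08632 | 0.0022 | 1.0212 | −0.0224 | 0.9695 | 0.9570 | 0.9582 |
| 1 | 4/3 | 0.8329 | 0.06718 | 0.0008 | 1.0117 | −0.0126 | 0.9759 | 0.9685 | 0.9695 |

The cylinder with $L=2$ provides an independent test for every $n$. Color the domains alternately $+$ and $-$, so that each row is either uniform or split. Give each row a fugacity $z$, and put $y=2x^4z$. The total weight of the stretch from one uniform row to the next is

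$$z(1+nx^4)+\frac{2nx^2z\,y}{1-y}.$$

On the infinite cylinder, $z$ is fixed by setting this weight equal to one. The sites outside wrapping domains are half of those in runs of split rows bounded by equal colors. Dividing their mean number by the mean size of a stretch gives

$$P(2)=1-\frac{U}{2(1+2U)},\qquad U=\frac{ny^2}{2x^2(1-y)^2}. \tag{25}$$

The leading term of Eq. (3) misses these values by up to 3.7%. Including $B$ reduces the error below 0.4% in all seven models, even at this small size. The change of sign at $g=5/6$ is also reproduced.

Now consider the Ising class, $g=3/4$. Here $\gamma(3/2g)=\gamma(2)=0$, so the subleading term of Eq. (13) has zero norm: $\rho^2=0$. Its coupling to the leading magnetic field and the Potts energy, which has $e=2-g$, also vanishes. Indeed, Eq. (23) gives

$$R(\tfrac12,2-g)=\rho^2/\Lambda. \tag{26}$$

This accounts for its absence from the Ising spin correlation.

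Nevertheless, $B=0.0401$ at $g=3/4$. A redundant operator vanishes in correlators at separated points, and could not contribute to Eq. (15). The field with $y_{h2}=13/24$ is thus null, but it is not redundant once cluster observables are admitted.

### B. O(2) loop model on the torus

At $g=1$, we have $\psi=\varphi=1/(2\cosh t-1)$. The first term of the integrand in Eq. (18), at $e=1/2$, becomes

$$-\frac1{4\cosh t}+\frac1{3(2\cosh t-1)}+\frac1{12(\cosh t+1)}.$$

Expand each fraction in powers of $e^{-t}$. Its integral is then the derivative at zero of a standard Dirichlet series. The same method applies to Eq. (21), and we find

$$N=\frac{\sqrt\pi\;\Gamma(\frac14)^2\,e^{\zeta'(-1)}}{2^{1/36}\,3^{5/24}\,\Gamma(\frac13)^{13/4}}=0.626404,\qquad |\rho|=\Lambda=\frac{\pi}{2^{2/3}\,\Gamma(\frac13)^3}. \tag{27}$$

Since $\rho\ne0$, the cancellation in $S_2$ must come from the mixed correlator.

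The simulations of Ref. [4] sample Ising configurations with a weight $n$ per *domain* [3, Eq. (45)]. For $n=2$, assign heights $h\in\{0,2\}$ to the $+$ domains and $h\in\{1,3\}$ to the $-$ domains, independently and uniformly. This gives exactly the model of $\mathbb Z_4$ heights whose neighboring values differ by $0$ or $\pm1$, with weight $x$ per step. By independence,

$$P_2(i,j)=\left\langle e^{\mathrm i\pi(h_i-h_j)/2}\right\rangle \tag{28}$$

on every finite torus.

The three height steps around a triangle sum to a multiple of 4, and hence to zero. The heights therefore lift locally to integers, with periods in $4\mathbb Z$. Their scaling limit is a compact Gaussian field $\Phi\simeq\pi h$, defined modulo $4\pi$. Equation (13) reads

$$e^{\mathrm i\pi h/2}=c(\tfrac12)\,e^{\mathrm i\Phi/2}+c(\tfrac32)\,e^{-3\mathrm i\Phi/2}+\cdots .$$

By (A2), the marginal term $\cos2\Phi$ is absent from the action. The fixed point is then invariant under all constant shifts of $\Phi$.

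The mixed terms in Eq. (28) have total charge $\pm2$. Integration over the constant mode of $\Phi$ annihilates them in every winding sector. The remaining perturbations that break the shift symmetry have dimension at least 4, so they cannot restore a term $L^{-1}$. Thus

$$b_1=0\qquad(n=2). \tag{29}$$

The argument holds for any torus shape, and already for $P_2$ at each macroscopic separation.

This cancellation is not shared by all ensembles in the $Q=4$ class. Relative to a weight 2 per loop, the simulated ensemble has weights $(2,2,1)$ for the following three cases:

1. a $+$ domain wraps in both directions;
2. a $-$ domain wraps in both directions;
3. neither occurs.

The FK weights of the four-state Potts model, with the $+$ domains as clusters, are instead $(4,1,1)$.

To obtain the FK weights, take half the sum of the four height ensembles that are periodic or twisted by $h\to-h$ along each cycle. A twist leaves the $+$ domains unconstrained, but forbids a $-$ domain from containing a twisted cycle. The three cases admit 4, 1, and 2 of the sectors, respectively, which gives $(4,1,1)$.

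In this ensemble, the connectivity of the $+$ domains is $\langle\cos(\pi h_i/2)\cos(\pi h_j/2)\rangle$. The mixed term again vanishes in the periodic sector. In a twisted sector there is no constant mode, and $\Phi$ is Gaussian about $0$ or $2\pi$. There, $\langle\cos(\Phi_i/2)\cos(3\Phi_j/2)\rangle$ is a sum of two positive Gaussian averages. Since $\rho\ne0$, the FK ensemble has $b_1\ne0$.

We can also calculate $a$ for the simulated ensemble. Take periods $1$ and $\tau=e^{\mathrm i\pi/3}$. Let $z=v_1+v_2\tau$ and $r=|z|$, and let an overline denote the average over the torus. The Gaussian correlator gives

$$a=N\;\overline{e^{-\mathcal G(z)/4}\,\bigl\langle\cos2\pi(m_1v_1+m_2v_2)\bigr\rangle_m}. \tag{30}$$

The winding numbers $m_1,m_2\in\mathbb Z$ have weights $\exp(-4\pi|m_1\tau-m_2|^2/\mathrm{Im}\,\tau)$. The torus Green function is

$$\mathcal G=\ln r-\frac{\pi r^2}{\sqrt3}-\frac{G_6}6\,\mathrm{Re}\,z^6-\frac{G_{12}}{12}\,\mathrm{Re}\,z^{12}-\cdots,$$

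where $G_6=5.86303$ and $G_{12}=6.00964$ are the Eisenstein sums of the period lattice.

We integrate over the hexagonal fundamental cell, using

$$\overline{r^{-\alpha}}=\frac{2^{1+\alpha}\sqrt3}{2-\alpha}\int_0^{1/\sqrt3}(1+v^2)^{-\alpha/2}\,dv. \tag{31}$$

The radial part contributes $1.424217$ to the average in Eq. (30). The next two angular orders contribute $-0.000430$ and $0.000004$, and the winding sectors contribute $-0.000004$. Hence

$$a=0.891865 .$$

The fitted value is $0.891850(3)$ [4]. The two agree to two parts in $10^5$, although their difference is five times the quoted statistical error. The four fits in Ref. [4] span $2\times10^{-5}$. We cannot determine whether fitting systematics account for the difference.

### C. O(1) loop model on the torus

At $n=1$ all these ensembles coincide, and Eq. (23) can be tested directly against the measured $b_1$. This subsection is an approximation. We retain only the identity and the leading energy field $\varepsilon=V_{e_\varepsilon}$ in the operator product expansion, as in Refs. [15,16], and do not bound the omitted terms.

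Put $X_\varepsilon=X(e_\varepsilon)$ and $K=C(\frac12,\frac12,e_\varepsilon)\langle\varepsilon\rangle$ on the unit torus. The identity does not contribute to the mixed term, so

$$a\simeq N\left(\overline{r^{-2X_1}}+K\,\overline{r^{X_\varepsilon-2X_1}}\right),\qquad b_1\simeq2NK\,R(\tfrac12,e_\varepsilon)\;\overline{r^{X_\varepsilon-X_1-X_2}}. \tag{32}$$

Below, $\eta$ is the Dedekind function, with $2\pi|\eta(\tau)|^2=4.02707$.

**Dense branch.** The model is site percolation, with $e_\varepsilon=4/3$ and $X_\varepsilon=5/4$. The Potts energy has torus expectation value

$$\langle\varepsilon\rangle=(Q-1)\,C(\tfrac12,\tfrac12,2-g)\,(2\pi|\eta|^2)^{X_\varepsilon}/Z,$$

where the torus partition function $Z$ equals 1 at $Q=1$. Equations (11) and (19) give

$$C(\tfrac12,\tfrac12,2-g)^2=\gamma(2-2/g)\,\gamma(1/g)\,\gamma(1/2g)^2.$$

Its pole cancels the factor $Q-1$, as found in Ref. [15]. The limit is

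$$K=\frac{\sqrt3\,\pi}9\,\gamma(\tfrac34)^2\,(2\pi|\eta|^2)^{5/4}=0.3940 .$$

**Dilute branch.** The clusters are Ising domains, with $e_\varepsilon=5/3$ and $X_\varepsilon=1$. For the Ising spin, $e=2/3$, the coefficient analogous to $K$ is $2\pi|\eta|^2/4Z$ [17], with $Z=3\cdot2^{-2/3}$ on this torus. By Eqs. (11) and (19), $C(e,e,3-g)$ depends on $e$ through $\gamma(\frac{1+e}g)\gamma(\frac{1-e}g)$. Therefore

$$K=\frac{\gamma(\frac18)\,\gamma(\frac38)}{4\gamma(\frac14)^2}\;\frac{2\pi|\eta|^2}{4Z}=0.1738 .$$

**Table II.** The parameter-free estimates (32) and the Monte Carlo (MC) fits of Ref. [4].

| Branch | $R(\frac12,e_\varepsilon)$ | $a$, theory | $a$, MC | $b_1$, theory | $b_1$, MC |
|---|---|---|---|---|---|
| dense | −0.6553 | 0.7064 | 0.707250(5) | −0.451 | −0.458(1) |
| dilute | 0.1294 | 0.9958 | 0.99856(2) | 0.0318 | 0.0312(2) |

The two correction amplitudes have opposite signs and differ in size by a factor of about 15. Both are reproduced within 2%.

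## VI. Discussion

Equations (18), (22), and (23) fix the strength with which the subleading magnetic field enters the hexagonal-lattice model, for all $0<n\le2$ on both branches. On the cylinder, they determine the $L^{-1/g}$ correction completely.

This correction can disappear for three different reasons:

- At $Q=2$, the field has zero norm and drops out of the spin correlation, while it still affects the domains.
- At $Q=3$, its three-point constant on the cylinder vanishes.
- At $Q=4$, charge conservation removes it from the torus connectivity, for the ensemble with weight 2 per domain.

The last two statements suggest direct numerical tests. The amplitude $B$ should change sign at $n=\sqrt3$ on the dense branch. An $L^{-1}$ term should reappear in the $n=2$ second moment of the $+$ domains when the configurations are reweighted to the FK ensemble.

We have not calculated every torus amplitude of Ref. [4]. For $S_2$ at general $n$, the lattice factor is now known, but the universal correlator $\langle V_{1/2}V_{3/2}\rangle$ is still needed. The recent results for torus one-point functions [7] may provide it. The size of the largest cluster is not a correlator of finitely many loop-weight operators, and its correction amplitude remains open.
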